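\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{center}
{\large\bf A short proof of the optimal decay estimates\\ for the Euler-Poisson two-fluid system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Xu and Kawashima obtained the optimal decay rates for small solutions of the damped Euler-Poisson two-fluid system in the critical space $B^{5/2}_{2,1}(\mathbb{R}^3)$, with data in $\dot B^{-s}_{2,\infty}$, $0<s\le 3/2$. We give a short proof of their theorem. When the momenta are taken as unknowns, the nonlinearity reaches the diffusive mode only through two derivatives. As a result, the single norm $\dot B^{3/2}_{2,1}$ obeys a \textit{linear} integral inequality with a small integrable kernel, and it controls all the other norms. The fractional derivatives, the endpoints and the extra half rate of the velocities come out of the same computation. The proof needs neither smallness of the $\dot B^{-s}_{2,\infty}$ norm nor equality of the two sound speeds.
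\end{abstract}

\section{Introduction}
Electrons and ions that are subject to friction and interact through their own electrostatic field are described by the hydrodynamic model (see \cite{MRS})
\begin{equation}\label{EP}
\left\{
\begin{array}{l}
\partial_t n_a+\dv(n_au_a)=0,\\[1mm]
\partial_t(n_au_a)+\dv(n_au_a\otimes u_a)+\nabla p_a(n_a)=-q_an_aE-n_au_a,\\[1mm]
E=\nabla\Phi,\qquad \Delta\Phi=n_e-n_i,
\end{array}\right.
\end{equation}
for $t\geq0$, $x\in\mathbb{R}^3$ and $a=e,i$. Here $n_a$ and $u_a$ are the density and velocity of the species $a$. The charges are $q_e=-1$ and $q_i=1$, and the pressures are smooth with $p_a'>0$ on $(0,\infty)$. As in \cite{XK}, the remaining physical constants and the equilibrium density equal one. We prescribe
\begin{equation}\label{data}
(n_a,u_a)|_{t=0}=(n_{a0},u_{a0}),\qquad E_0:=\nabla\Delta^{-1}(n_{e0}-n_{i0}),
\end{equation}
and ask how fast a small perturbation of the state $n_a=1$, $u_a=0$, $E=0$ dies out.

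\subsection{Known results}
The first decay results for (\ref{EP}) near this state were set in Sobolev spaces. Li and Yang \cite{LY} analysed the Green matrix for data small in $L^1$. Wu and Wang \cite{WW1} treated small $H^3$ data with a bounded negative norm by the energy method of Guo and Wang \cite{GW}. They propagate the negative norm, with different arguments in several ranges of $s$. Wu and Qin \cite{WQ} split the system into a damped Euler system and a damped Euler-Poisson system by taking sums and differences. For data small in $H^3\cap L^1$, they obtained the $L^2$ rate $(1+t)^{-5/4}$ for the velocities.

At critical regularity, global solutions were constructed by Peng and Xu \cite{PX}. Their decay is the theorem of Xu and Kawashima \cite{XK} that concerns us here. Its proof follows the framework of \cite{XK2} and establishes a quadratic inequality for two families of time-weighted norms. The nonlinearity is estimated in $\dot B^{-s}_{2,\infty}$ by interpolation, separately for $s\le1/2$ and $s>1/2$. Two further arguments treat $u_e+u_i$ and $u_e-u_i$.

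For partially dissipative systems without a Poisson coupling, Bianchini, Hanouzet and Natalini \cite{BHN} showed that the Green kernel decays faster on the dissipative components, and exploited this in conservative variables. In critical spaces, smallness of the negative norm was removed by Crin-Barat and Danchin \cite{CD}, who propagate that norm and combine a Lyapunov functional with interpolation. Shou, Xu and Zhang \cite{SXZ} removed it by a comparison with the linear flow, which also yields lower bounds.

\subsection{Reformulation and main results}
Set $\sigma_a=n_a-1$, $m_a=n_au_a$ and $c_a=p_a'(1)>0$, and write
$$
w=(\sigma_e,\sigma_i,u_e,u_i,E),\qquad U=(\sigma_e,\sigma_i,m_e,m_i,E),
$$
with initial values $w_0$ and $U_0$. In terms of $U$, system (\ref{EP}) is
\begin{equation}\label{mom}
\left\{
\begin{array}{l}
\partial_t\sigma_a+\dv m_a=0,\\[1mm]
\partial_tm_a+m_a+c_a\nabla\sigma_a+q_aE=N_a,\\[1mm]
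\dv E=\sigma_e-\sigma_i,\qquad \operatorname{curl}E=0,
\end{array}\right.
\end{equation}
where
$$
N_a=-\dv T_a-q_a\sigma_aE,\qquad
T_a=m_a\otimes u_a+\big(p_a(n_a)-p_a(1)-c_a\sigma_a\big)I_3 .
$$
Since $E$ is curl free, the total electric force $(\sigma_e-\sigma_i)E=(\dv E)E$ is the divergence of the Maxwell stress $E\otimes E-\frac12|E|^2I_3$. Hence
\begin{equation}\label{stress}
N_e+N_i=\dv T,\qquad T:=E\otimes E-\tfrac12|E|^2I_3-T_e-T_i .
\end{equation}
We collect the nonlinear terms in $F:=(N_e,N_i,T)$.

The solutions studied in \cite{XK} are those of the following existence theorem. We state only the part we need, in the setting of \cite[Theorem 1.1]{XK}.

\begin{thm}[Peng-Xu \cite{PX}]\label{thmPX}
Let $c_e=c_i=1$. There are $\delta_0,C_0>0$ such that, whenever $\|w_0\|_{B^{5/2}_{2,1}}\le\delta_0$, problem (\ref{EP})-(\ref{data}) has a unique global classical solution with
\begin{equation}\label{class}
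w\in\mathcal{C}([0,\infty);B^{5/2}_{2,1})\cap\mathcal{C}^1([0,\infty);B^{3/2}_{2,1}),
\end{equation}
and $\|w(t)\|_{B^{5/2}_{2,1}}\le C_0\|w_0\|_{B^{5/2}_{2,1}}$ for all $t\ge0$.
\end{thm}

Let $\Lambda^\ell$ be the Fourier multiplier with symbol $|\xi|^\ell$. Our purpose is to prove the next statement.

\begin{thm}\label{main}
Let $c_e,c_i>0$ be arbitrary. There is $\varepsilon_0>0$, depending only on the pressures, with the following property. Let $w$ be a solution of (\ref{EP})-(\ref{data}) in the class (\ref{class}) with
$$
\varepsilon:=\sup_{t\ge0}\|w(t)\|_{B^{5/2}_{2,1}}\le\varepsilon_0 .
$$
Assume that $\mathcal{M}_0:=\|w_0\|_{B^{5/2}_{2,1}\cap\dot B^{-s}_{2,\infty}}$ is finite for some $0<s\le3/2$. Then
\begin{equation}\label{dec1}
\|\Lambda^\ell w(t)\|_{X_1}\lesssim\mathcal{M}_0(1+t)^{-\frac{s+\ell}{2}},\qquad 0\le\ell\le\tfrac32,
\end{equation}
where $X_1=B^{3/2-\ell}_{2,1}$ for $\ell<3/2$ and $X_1=\dot B^0_{2,1}$ for $\ell=3/2$. Moreover,
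\begin{equation}\label{dec2}
\|\Lambda^\ell(u_e,u_i,n_e-n_i)(t)\|_{X_2}\lesssim\mathcal{M}_0(1+t)^{-\frac{s+\ell+1}{2}},\qquad 0\le\ell\le\tfrac12,
\end{equation}
where $X_2=B^{1/2-\ell}_{2,1}$ for $\ell<1/2$ and $X_2=\dot B^0_{2,1}$ for $\ell=1/2$. The constants depend only on $s$ and the pressures.
\end{thm}

\begin{cor}\label{cor}
In Theorem \ref{main}, replace the assumption $w_0\in\dot B^{-s}_{2,\infty}$ by $w_0\in L^p$ with $1\le p<2$. Then (\ref{dec1})-(\ref{dec2}) hold with $s=3(\frac1p-\frac12)$ and with $\|w_0\|_{B^{5/2}_{2,1}\cap L^p}$ in place of $\mathcal{M}_0$. Under either assumption, $X_1$ and $X_2$ may be replaced by $L^2$.
\end{cor}

\begin{rem}
The solution of Theorem \ref{thmPX} has $\varepsilon\le\varepsilon_0$ as soon as $C_0\|w_0\|_{B^{5/2}_{2,1}}\le\varepsilon_0$. Thus these statements contain Theorems 1.2-1.3 and Corollary 1.1 of \cite{XK}, where the $\dot B^{-s}_{2,\infty}$ or $L^p$ norm is also required to be small. As there, ``optimal'' refers to the rates of the heat kernel, and no lower bound is asserted.
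\end{rem}

Here is the idea of the proof. At low frequency only one mode of (\ref{mom}) decays slowly, and it is essentially the total density. The source $N_a$ acts on the damped equations alone, so it reaches this mode with a factor $|\xi|$. The identity (\ref{stress}) supplies a second factor. With this gain we can afford the crude bound $\|F\|_{B^{3/2}_{2,1}}\lesssim\varepsilon\|w\|_{L^\infty}$. Since $y=\|\Lambda^{3/2}w\|_{\dot B^0_{2,1}}$ dominates $\|w\|_{L^\infty}$, we obtain
$$
y(t)\lesssim\mathcal{M}_0(1+t)^{-\frac s2-\frac34}+\varepsilon\int_0^t(1+t-\tau)^{-\frac74}y(\tau)\,d\tau .
$$
The kernel is integrable and decays faster than the first term, so the integral can be absorbed. Once the decay of $y$ is known, $F$ is a given source in a linear system.

\begin{rem}
Several ingredients are borrowed.
\begin{itemize}
\item The first factor $|\xi|$ is the mechanism of \cite{BHN}. Conservation of the total momentum was used by Wu and Wang \cite{WW2} for the bipolar Navier-Stokes-Poisson system.
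\item For $c_e=c_i$, our two modes are the sum and difference of \cite{WQ,XK}.
\item Lemma \ref{osc} is a form of the classical damped wave estimate \cite{Ma}, proved by the Fourier energy method of \cite{UKS}.
\item Time-weighted norms, and the use of the uniform $B^{5/2}_{2,1}$ bound to pay for the derivative in $N_a$, appear in \cite{XK}, where the former are credited to Matsumura.
\end{itemize}
The point of this paper is that the two gains together close the estimate linearly in one norm. No negative norm of the solution or of the nonlinearity is estimated at positive times. There are no cases in $s$, no Gagliardo-Nirenberg inequalities, no separate nonlinear analysis of the velocities and no continuity argument.
\end{rem}

Sect.~\ref{sec2} fixes the norms and quotes the two standard Moser estimates that we use. Sect.~\ref{sec3} contains the linear analysis, and Sect.~\ref{sec4} the proof of the main results. Two calculus inequalities are checked in the Appendix (Sect.~\ref{sec5}).

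\section{Preliminary}\label{sec2}
We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. The norm of an intersection is the sum of the norms. The Fourier transform is unitary on $L^2(\mathbb{R}^3)$, with $\widehat{\nabla f}=\ii\xi\hat f$. For $f\in L^2$ and $j\in\mathbb{Z}$, put $[f]_j=\|\hat f\|_{L^2(2^j\le|\xi|<2^{j+1})}$ and
$$
\|f\|_{\dot B^r_{2,1}}=\sum_{j\in\mathbb{Z}}2^{jr}[f]_j,\qquad
\|f\|_{\dot B^r_{2,\infty}}=\sup_{j\in\mathbb{Z}}2^{jr}[f]_j,
$$
$$
\|f\|_{B^r_{2,1}}=\|\hat f\|_{L^2(|\xi|<1)}+\sum_{j\ge0}2^{jr}[f]_j .
$$
By Plancherel's theorem these are equivalent to the usual Besov norms, uniformly for bounded $r$. H\"older's inequality on each annulus and the Hausdorff-Young inequality give
\begin{equation}\label{emb}
\|f\|_{L^\infty}\lesssim\|\Lambda^{3/2}f\|_{\dot B^0_{2,1}},\qquad
\|f\|_{\dot B^{-s}_{2,\infty}}\lesssim\|f\|_{L^p},
\end{equation}
where $0\le s\le\frac32$ and $\frac1p=\frac12+\frac s3$.

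To treat (\ref{dec1}) and (\ref{dec2}) together, we set
$$
\|f\|_{k,\ell}:=\|\Lambda^\ell f\|_{X_{k+1}}\qquad\mbox{for}\quad k\in\{0,1\},\quad \ell\ge0,\quad k+\ell\le\tfrac32 .
$$
From now on $(k,\ell)$ always lies in this range. These norms are nondecreasing in $|\hat f|$. Directly from the definitions, and uniformly in $\ell$,
\begin{equation}\label{norm1}
\|f\|_{k,\ell}\lesssim\|f\|_{B^{3/2}_{2,1}},
\end{equation}
\begin{equation}\label{norm2}
\|f\|_{k,\ell}\lesssim\sum_{j<0}2^{j\ell}[f]_j\qquad\mbox{if }\hat f=0\mbox{ on }\{|\xi|\ge1\}.
\end{equation}
For (\ref{norm1}), note that the homogeneous space occurs only when $\ell=\frac12$ or $\frac32$, and then $\sum_{j<0}2^{j\ell}[f]_j\lesssim\|f\|_{L^2}$.

\begin{prop}[{\cite[Corollary 2.86 and Theorem 2.87]{BCD}}]\label{moser}
Let $f,g\in B^{5/2}_{2,1}$ be real valued. Then
$$
\|fg\|_{B^{5/2}_{2,1}}\lesssim\|f\|_{L^\infty}\|g\|_{B^{5/2}_{2,1}}+\|g\|_{L^\infty}\|f\|_{B^{5/2}_{2,1}} .
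$$
If $h\in C^\infty(\mathbb{R})$, $h(0)=0$ and $\|f\|_{L^\infty}\le1$, then $\|h(f)\|_{B^{5/2}_{2,1}}\le C_h\|f\|_{B^{5/2}_{2,1}}$.
\end{prop}

\section{The pointwise energy estimates}\label{sec3}
Put $U^{(0)}=U$ and $U^{(1)}=(m_e,m_i,\sigma_e-\sigma_i)$. For $\beta=0,1,2,3$, define
$$
K_\beta(t,\xi)=\nu^\beta e^{-c\nu^2t}+e^{-ct},\qquad \nu=\min\{1,|\xi|\}.
$$

\begin{prop}\label{point}
There is $c>0$, depending only on $c_e$ and $c_i$, such that the solution in Theorem \ref{main} satisfies
\begin{equation}\label{pw}
|\widehat{U^{(k)}}(t,\xi)|\lesssim R_k:=K_k(t,\xi)|\hat U_0(\xi)|+\int_0^tK_{k+2}(t-\tau,\xi)|\hat F(\tau,\xi)|\,d\tau
\end{equation}
for $k=0,1$, all $t\ge0$ and almost every $\xi$.
\end{prop}

We shall reduce (\ref{mom}) to two copies of the following damped oscillator.

\begin{lem}\label{osc}
Let $\mu>0$, $\kappa=\min\{1,\mu\}$, and let $\omega\in\mathbb{R}^3$ be a unit vector. Suppose that $(z,v)(t)\in\mathbb{C}\times\mathbb{C}^3$ solves
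\begin{equation}\label{ode}
z'=-\mu\,\omega\cdot v,\qquad v'+v=\mu z\,\omega+g
\end{equation}
with $g=0$ and initial value $(z_0,v_0)$. Then
\begin{align*}
|z(t)|&\lesssim e^{-\kappa^2t/4}(|z_0|+\kappa|v_0|),\\
|v(t)|&\lesssim\kappa e^{-\kappa^2t/4}(|z_0|+\kappa|v_0|)+e^{-t}|v_0|,
\end{align*}
with absolute constants.
\end{lem}

\begin{proof}
Let $H=\mu^2(|z|^2+|v|^2)+\frac12|z|^2-\mu\,\mathrm{Re}(\bar z\,\omega\cdot v)$. By (\ref{ode}),
$$
H'=-\mu^2\big(|z|^2+2|v|^2-|\omega\cdot v|^2\big)\le-\mu^2(|z|^2+|v|^2).
$$
Since $\mu|z||v|\le\frac13|z|^2+\frac34\mu^2|v|^2$, we have
$$
H\approx\max\{1,\mu^2\}(|z|^2+\kappa^2|v|^2),\qquad H\le2\max\{1,\mu^2\}(|z|^2+|v|^2).
$$
Hence $H'\le-\frac12\kappa^2H$, and
$$
|z(t)|+\kappa|v(t)|\lesssim e^{-\kappa^2t/4}(|z_0|+\kappa|v_0|).
$$
This is the bound for $z$, and also the bound for $v$ when $\mu\ge1$. When $\mu<1$, we have $\mu=\kappa$, and we insert the bound for $z$ in
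$$
|v(t)|\le e^{-t}|v_0|+\kappa\int_0^te^{-(t-\tau)}|z(\tau)|\,d\tau .
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{point}]
By (\ref{class}), $U\in\mathcal{C}^1([0,\infty);L^2)$. We may therefore read the Fourier transform of (\ref{mom}) as an ordinary differential system for almost every fixed $\xi\neq0$.

\medskip\noindent\underline{\textit{(a) Reduction to two oscillators.}}
Substituting $\hat E=-\ii\xi|\xi|^{-2}(\hat\sigma_e-\hat\sigma_i)$ and writing $\hat\sigma=(\hat\sigma_e,\hat\sigma_i)$, we find
$$
\partial_t\hat\sigma_a+\ii\xi\cdot\hat m_a=0,\qquad
\partial_t\hat m_a+\hat m_a+\frac{\ii\xi}{|\xi|^2}(S\hat\sigma)_a=\hat N_a,
$$
where
$$
S=\begin{pmatrix}c_e|\xi|^2+1&-1\\-1&c_i|\xi|^2+1\end{pmatrix}.
$$
This real symmetric matrix has the positive quadratic form
\begin{equation}\label{form}
\langle S\theta,\theta\rangle=|\xi|^2\big(c_e|\theta_e|^2+c_i|\theta_i|^2\big)+|\theta_e-\theta_i|^2 .
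\end{equation}
Let $\theta^-,\theta^+\in\mathbb{R}^2$ be orthonormal eigenvectors, with eigenvalues $\mu_-^2,\mu_+^2$ and $0<\mu_-\le\mu_+$. Set
$$
z_\pm=\frac{\mu_\pm}{|\xi|}\sum_a\theta^\pm_a\hat\sigma_a,\qquad
v_\pm=\ii\sum_a\theta^\pm_a\hat m_a,\qquad
g_\pm=\ii\sum_a\theta^\pm_a\hat N_a .
$$
Then $(z_\pm,v_\pm)$ solves (\ref{ode}) with $\mu=\mu_\pm$, $\omega=\xi/|\xi|$ and $g=g_\pm$. Moreover,
\begin{equation}\label{iso}
\begin{aligned}
|z_-|^2+|z_+|^2&=|\xi|^{-2}\langle S\hat\sigma,\hat\sigma\rangle=c_e|\hat\sigma_e|^2+c_i|\hat\sigma_i|^2+|\hat E|^2,\\
|v_-|^2+|v_+|^2&=|\hat m_e|^2+|\hat m_i|^2 .
\end{aligned}
\end{equation}

\medskip\noindent\underline{\textit{(b) The frequencies and the sources.}}
Testing (\ref{form}) on $(1,0)$ gives $\mu_+\ge1$, and testing it on $(1,1)$ gives $\mu_-\lesssim|\xi|$. Taking $\theta=\theta^-$ gives $\mu_-\gtrsim|\xi|$ and $|\theta^-_e-\theta^-_i|\le\mu_-\lesssim|\xi|$. Therefore, by (\ref{stress}),
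$$
|g_-|=\big|\theta_e^-(\hat N_e+\hat N_i)+(\theta^-_i-\theta^-_e)\hat N_i\big|\lesssim|\xi||\hat F| .
$$
Since also $|g_\pm|\lesssim|\hat F|$, we conclude that $|g_-|\lesssim\nu|\hat F|$.

\medskip\noindent\underline{\textit{(c) Duhamel's formula.}}
The values of $\kappa$ for the two oscillators are $\kappa_-\approx\nu$ and $\kappa_+=1$. Choose $0<c\le1/4$, independent of $\xi$, with $c\nu^2\le\kappa_-^2/4$. Apply Lemma \ref{osc} to the initial value, which is $O(|\hat U_0|)$ by (\ref{iso}), and to the value $(0,g_\pm(\tau))$ under the Duhamel integral. Using (b), we get
$$
|z_-|\lesssim R_0,\qquad |v_-|+|z_+|+|v_+|\lesssim R_1 .
$$
As $\nu K_\beta\le K_{\beta+1}\le K_\beta$, we have $\nu R_0\le R_1\le R_0$. Thus (\ref{iso}) yields $|\hat U|\lesssim R_0$ and $|\hat m_e|+|\hat m_i|\lesssim R_1$. Finally, $|\hat\sigma_e-\hat\sigma_i|$ equals $|\xi||\hat E|$ and is also at most $|\hat\sigma_e|+|\hat\sigma_i|$. Hence $|\hat\sigma_e-\hat\sigma_i|\lesssim\nu|\hat U|\lesssim R_1$.
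\end{proof}

The Fourier multipliers $K_\beta(t,D)$ decay like derivatives of the heat semigroup.

\begin{prop}\label{heat}
If $r\ge0$ and $\beta+r>0$, then, uniformly in $\ell$,
$$
\|K_\beta(t,D)f\|_{k,\ell}\lesssim(1+t)^{-\frac{\beta+\ell+r}{2}}\|f\|_{B^{3/2}_{2,1}\cap\dot B^{-r}_{2,\infty}} .
$$
\end{prop}

\begin{proof}
We have $K_\beta\le|\xi|^\beta e^{-c|\xi|^2t}\mathbf{1}_{\{|\xi|<1\}}+2e^{-ct}$. Use (\ref{norm2}) for the first term and (\ref{norm1}) for the second:
$$
\|K_\beta(t,D)f\|_{k,\ell}\lesssim\|f\|_{\dot B^{-r}_{2,\infty}}\sum_{j<0}2^{j(\beta+\ell+r)}e^{-c4^jt}+e^{-ct}\|f\|_{B^{3/2}_{2,1}} .
$$
The sum is estimated in Lemma \ref{sum}.
\end{proof}

\section{A time-weighted approach with one norm}\label{sec4}
Let $w$ be as in Theorem \ref{main}. We take $\varepsilon_0\le1$ so small that $\|w(t)\|_{L^\infty}\le1/2$ for all $t$. Put $w^{(0)}=w$ and $w^{(1)}=(u_e,u_i,\sigma_e-\sigma_i)$, and define
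$$
y(t)=\|w(t)\|_{0,3/2},\qquad
\mathcal{E}(t)=\sup_{0\le\tau\le t}(1+\tau)^{\frac s2+\frac34}y(\tau).
$$
By (\ref{emb}) and (\ref{norm1}), $\|w(t)\|_{L^\infty}\lesssim y(t)\lesssim\varepsilon$. In particular $\mathcal{E}(t)$ is finite for every $t$. The theorem will follow from one inequality.

\begin{prop}\label{key}
For all $(k,\ell)$ and all $t\ge0$,
\begin{equation}\label{keyineq}
(1+t)^{\frac{s+k+\ell}{2}}\|w^{(k)}(t)\|_{k,\ell}\le C_s\mathcal{M}_0+C_*\varepsilon\,\mathcal{E}(t).
\end{equation}
Here $C_*$ depends only on the pressures, and $C_s$ only on the pressures and $s$.
\end{prop}

The nonlinear terms are all handled by the next lemma.

\begin{lem}\label{nl}
For all $t\ge0$,
$$
\|F(t)\|_{B^{3/2}_{2,1}}+\|(U-w)(t)\|_{B^{3/2}_{2,1}}\lesssim\varepsilon\,y(t).
$$
\end{lem}

\begin{proof}
For $|\sigma|\le1/2$, write $p_a(1+\sigma)-p_a(1)-c_a\sigma=\sigma h_a(\sigma)$, with $h_a\in C^\infty(\mathbb{R})$ and $h_a(0)=0$. The bounds
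\begin{equation}\label{factor}
\|f\|_{L^\infty}\lesssim y,\qquad\|f\|_{B^{5/2}_{2,1}}\lesssim\varepsilon
\end{equation}
hold for each component $f$ of $w$ and, by Proposition \ref{moser}, for $f=h_a(\sigma_a)$. By the same proposition, a product of two functions satisfying (\ref{factor}) is $O(\varepsilon y)$ in $B^{5/2}_{2,1}$.

This applies first to $m_a-u_a=\sigma_au_a$. It gives the bound for $U-w$, and shows that the components of $m_a$ satisfy (\ref{factor}) too. It then applies to the entries of $T_a$, $T$ and $\sigma_aE$, which are sums of such products. Since $\dv$ maps $B^{5/2}_{2,1}$ boundedly into $B^{3/2}_{2,1}$, the bound for $F$ follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
We first check the initial momenta. Since $2\le3/s<\infty$, (\ref{emb}) and H\"older's inequality give
$$
\|\sigma_{a0}u_{a0}\|_{\dot B^{-s}_{2,\infty}}\lesssim\|\sigma_{a0}\|_{L^{3/s}}\|u_{a0}\|_{L^2}\le\|\sigma_{a0}\|_{L^2\cap L^\infty}\|u_{a0}\|_{L^2}\lesssim\mathcal{M}_0 .
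$$
Together with Lemma \ref{nl}, this shows that $\|U_0\|_{B^{3/2}_{2,1}\cap\dot B^{-s}_{2,\infty}}\lesssim\mathcal{M}_0$.

Now take the norm $\|\cdot\|_{k,\ell}$ in (\ref{pw}), using its monotonicity and Minkowski's inequality. Apply Proposition \ref{heat} with $(\beta,r)=(k,s)$ to $U_0$, and with $(\beta,r)=(k+2,0)$ to $F$. In the second case $\|F\|_{\dot B^0_{2,\infty}}\le\|F\|_{B^{3/2}_{2,1}}\lesssim\varepsilon y$ by Lemma \ref{nl}. That lemma and (\ref{norm1}) also give $\|w^{(k)}-U^{(k)}\|_{k,\ell}\lesssim\varepsilon y$. With
$$
d=\frac{s+k+\ell}{2},\qquad\alpha_1=1+\frac{k+\ell}{2},\qquad\alpha_2=\frac s2+\frac34,
$$
we arrive at
$$
\|w^{(k)}(t)\|_{k,\ell}\le C_s\mathcal{M}_0(1+t)^{-d}+C\varepsilon y(t)+C\varepsilon\int_0^t(1+t-\tau)^{-\alpha_1}y(\tau)\,d\tau,
$$
where $C$ does not depend on $s$ or $\ell$.

For $\tau\le t$ we have $y(\tau)\le(1+\tau)^{-\alpha_2}\mathcal{E}(t)$. Since $s\le3/2$ and $k+\ell\le3/2$,
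$$
d\le\alpha_1,\qquad d\le\alpha_2\le\tfrac32,\qquad\alpha_1+\alpha_2-d=\tfrac74 .
$$
By Lemma \ref{conv}, the last two terms together are at most $C_*\varepsilon\,\mathcal{E}(t)(1+t)^{-d}$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} and Corollary \ref{cor}]
Decrease $\varepsilon_0$ so that $C_*\varepsilon_0\le1/2$. Take $(k,\ell)=(0,\frac32)$ in (\ref{keyineq}) and pass to the supremum over $[0,t]$. This gives
$$
\mathcal{E}(t)\le C_s\mathcal{M}_0+\tfrac12\mathcal{E}(t).
$$
As $\mathcal{E}(t)$ is finite, $\mathcal{E}(t)\le2C_s\mathcal{M}_0$. The right side of (\ref{keyineq}) is therefore at most $2C_s\mathcal{M}_0$ for every $(k,\ell)$. The case $k=0$ is (\ref{dec1}), and the case $k=1$ is (\ref{dec2}).

The corollary follows from the second inequality in (\ref{emb}), and from the fact that the norms of $X_1$ and $X_2$ dominate that of $L^2$.
\end{proof}

\section{Appendix}\label{sec5}
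Both inequalities below are standard. We include their proofs.

\begin{lem}\label{sum}
Let $c>0$. Then $\sum_{j<0}2^{j\gamma}e^{-c4^jt}\lesssim(1+t)^{-\gamma/2}$ for $t\ge0$, uniformly for $\gamma$ in compact subsets of $(0,\infty)$.
\end{lem}

\begin{proof}
With $x_j=2^j\sqrt{1+t}$, the sum is at most $e^c(1+t)^{-\gamma/2}\sum_{j}x_j^\gamma e^{-cx_j^2}$. Since $x^\gamma e^{-cx^2}\lesssim\min\{x^\gamma,x^{-1}\}$, the last sum is bounded by two geometric series, independently of $t$.
\end{proof}

\begin{lem}\label{conv}
If $0\le d\le\min\{\alpha_1,\alpha_2\}$ and $\rho:=\alpha_1+\alpha_2-d>1$, then
$$
\int_0^t(1+t-\tau)^{-\alpha_1}(1+\tau)^{-\alpha_2}\,d\tau\le\frac{2^{d+1}}{\rho-1}(1+t)^{-d}.
$$
\end{lem}

\begin{proof}
For $\tau\le t/2$, the quantity $1+t-\tau$ is at least $(1+t)/2$ and at least $1+\tau$. The integrand is then at most $2^d(1+t)^{-d}(1+\tau)^{-\rho}$. The other half of the interval is symmetric.
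\end{proof}

\end{document}
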